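\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\isom}{\operatorname{Isom}}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\Ext}{\operatorname{Ext}}

\title[Horoballs and commensurability of tiling links]{Horoballs, arithmeticity, and commensurability \\ of right-angled tiling links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Futer and Kaplan-Kelly determined the arithmeticity and the commensurability classes of the alternating links that arise from $[m,n,m,n]$ tilings of closed surfaces. We give a short proof of both classifications that treats all genera together. Each link exterior (doubled, in higher genus) covers an explicit reflection orbifold, which has a maximal cusp whose points of self-tangency lift to a rectangular lattice with sides $2\cos(\pi/m)$ and $2\cos(\pi/n)$. In the non-arithmetic case this lattice is a commensurability invariant, and so recovers $m$ and $n$. The arithmetic case is settled with a few $2\times 2$ matrices.
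\end{abstract}

\maketitle

\section{Introduction}

Two finite-volume hyperbolic $3$--orbifolds are \emph{commensurable} when some finite cover of one is isometric to a finite cover of the other. A cusped orbifold is \emph{arithmetic} when its commensurability class contains $\HH^3/PSL_2(\OK)$ for the ring of integers $\OK$ of some imaginary quadratic field $K$.

This paper concerns \emph{right-angled tiling links}. These are the alternating links $L\subset F\times[-1,1]$ whose diagram tiles the closed surface $F$ by regular polygons, in the pattern $[m,n,m,n]$ around each crossing. We call the unordered pair $\{m,n\}$ the \emph{type} of $L$. We write $M(L)$ for the exterior of $L$, doubled along its boundary if $F$ has genus at least $2$; see Definition~\ref{Def:Link}. Our purpose is to give a simpler proof of the two main theorems of Futer and Kaplan-Kelly \cite[Theorems 1.1 and 1.2]{FK}.

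\begin{theorem}\label{Thm:Arith}
Let $L$ be a right-angled tiling link. Then $M(L)$ is arithmetic exactly when $L$ has one of these types:
\begin{itemize}
\item $\{3,3\}$ or $\{4,3\}$, on the sphere;
\item $\{4,4\}$ or $\{6,3\}$, on the torus;
\item $\{6,4\}$ or $\{6,6\}$, on a surface of genus at least $2$.
\end{itemize}
\end{theorem}

The arithmetic examples on the sphere go back to Hatcher \cite{Hatcher}, and those on the torus to Champanerkar, Kofman, and Purcell \cite{CKP}. For the other types, Futer and Kaplan-Kelly start from the geometric bipyramid decomposition of Adams, Calderon, and Mayer \cite{ACM} and pass to a Coxeter polyhedron $P$. They compute its Gram matrix, apply Vinberg's arithmeticity criterion, and obtain invariant trace fields from a discriminant formula.

We keep their polyhedron, but define it by inequalities in upper half-space. (Compare the planar treatment of Coxeter pyramids by Komori and Umemoto \cite{KU}.) The topological checkerboard decomposition then shows, in every genus, that $M(L)$ is tiled by copies of $P$. Geometric versions of that decomposition appear in \cite{CKP,Gan,KK}. In our coordinates, arithmeticity can be checked from the definition. The check is an elementary instance of the standard trace criterion \cite[Theorem 8.3.2]{MR}, and it finds the field from the cusp shape, in the manner of Neumann and Reid \cite{NR}.

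\begin{theorem}\label{Thm:Comm}
Let $L$ and $L'$ be right-angled tiling links, on surfaces of any genera. Then $M(L)$ and $M(L')$ are commensurable exactly when
\begin{itemize}
\item $L$ and $L'$ have the same type, or
\item both types are among $\{3,3\}$, $\{4,4\}$, and $\{6,6\}$.
\end{itemize}
\end{theorem}

Links of the same type were shown to be commensurable in \cite{CKP,KK}. The main task is to separate the non-arithmetic types. In \cite{FK}, this is done by determining canonical polyhedral decompositions, first in higher genus and then for the type $\{5,3\}$, and comparing them by a theorem of Goodman, Heard, and Hodgson \cite{GHH}.

We look instead at a single horosphere. It is known that a one-cusped non-arithmetic orbifold shares its maximal horoball packing with its commensurator quotient \cite[Section 2]{GHH}. This principle is used by Chesebro and DeBlois \cite{CD}, and it underlies the cusp density arguments of Dotti, Drewitz, and Kellerhals \cite{DDK} and of Guo, Ma, Zang, and Zheng \cite{GMZZ}. Our observation is that for the reflection group of $P$, the points of tangency on one horosphere form the lattice
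\[
2\cos(\pi/m)\,\Z\;+\;2i\cos(\pi/n)\,\Z ,
\]
from which $m$ and $n$ can be read off. No cell decomposition or volume has to be computed.

Besides the checkerboard decomposition and basic facts about reflection groups, we use only Mostow--Prasad rigidity and Margulis's commensurator theorem. The original proof depends on both of these as well.

\subsection{Organization}
Section~\ref{Sec:Background} fixes definitions and states the results that we quote. Section~\ref{Sec:Coxeter} constructs the reflection group, relates it to $M(L)$, and decides its arithmeticity. Section~\ref{Sec:Horoballs} separates the non-arithmetic groups and deduces Theorems~\ref{Thm:Arith} and~\ref{Thm:Comm}.

\section{Tiling links, reflection groups, and commensurators}\label{Sec:Background}

Everything in this section is standard.

\subsection{Tiling links and their exteriors}

\begin{defn}\label{Def:Link}
Let $m,n\geq 3$, and let $F$ be a closed, connected, oriented surface of constant curvature. Let $T$ be a tiling of $F$ by white regular $m$--gons and shaded regular $n$--gons, with four tiles of alternating colors at each vertex. The \emph{right-angled tiling link} of $T$ is the alternating link $L\subset F\times[-1,1]$ whose diagram is the $1$--skeleton of $T$.

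To form the \emph{exterior} $\Ext(L)$, take the complement of $L$ and treat each of the surfaces $F\times\{\pm1\}$ as follows: collapse it to a point if $F$ is a sphere, delete it if $F$ is a torus, and retain it otherwise. In the first two cases, put $M(L)=\Ext(L)$. In the third, let $M(L)$ be the double of $\Ext(L)$ along its boundary.
\end{defn}

If $T$ has $V$ vertices, then
\begin{equation}\label{Eqn:Euler}
\chi(F)=2V\left(\tfrac1m+\tfrac1n-\tfrac12\right).
\end{equation}
By Mostow--Prasad rigidity, $M(L)$ has at most one complete hyperbolic metric of finite volume, up to isometry. We will construct this metric from the following purely topological description. It is due to Thurston and Menasco \cite{Menasco} on the sphere; for general $F$, see Howie and Purcell \cite[Propositions 3.1 and 3.3]{HP}.

\begin{theorem}[Checkerboard decomposition]\label{Thm:Checkerboard}
Let $N$ be $F\times[0,1]$, with the vertices of $T$ removed from $F\times\{0\}$, and with $F\times\{1\}$ treated as in Definition~\ref{Def:Link}. Then $\Ext(L)$ is obtained from two copies $N_+,N_-$ of $N$ by gluing each tile of $F\times\{0\}$ in $N_+$ to the same tile in $N_-$. The gluing map rotates the tile by one side, in a direction determined by its color. The edges are identified in groups of four.
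\end{theorem}

\subsection{Reflection groups and commensurators}
A \emph{Coxeter polyhedron} is a convex polyhedron $P\subset\HH^3$ whose dihedral angles are integer submultiples of $\pi$. The reflections $r_j$ in its faces $F_j$ generate a discrete group with fundamental domain $P$. The defining relations are $r_j^2=1$, together with $(r_jr_l)^k=1$ whenever $F_j$ and $F_l$ meet at angle $\pi/k$. When $P$ has finite volume, the parabolic fixed points of the group are the translates of the ideal vertices of $P$. See \cite{Vinberg} for background.

We call two lattices in $\isom(\HH^3)$ commensurable, or a lattice arithmetic, when the quotient orbifolds are. The \emph{commensurator} $\Comm(\Gamma)$ of a lattice $\Gamma$ is the group of all $g\in\isom(\HH^3)$ such that $\Gamma$ and $g\Gamma g^{-1}$ share a finite-index subgroup. Lattices that share a finite-index subgroup have the same commensurator and the same parabolic fixed points. In particular, $\Comm(\Gamma)$ permutes the parabolic fixed points of $\Gamma$.

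\begin{theorem}[Margulis \cite{Margulis}; see {\cite[Theorem 10.3.5]{MR}}]\label{Thm:Margulis}
The commensurator of a non-arithmetic lattice in $\isom(\HH^3)$ is discrete.
\end{theorem}

\section{Coxeter quotients and arithmeticity}\label{Sec:Coxeter}

In this section, we replace $M(L)$ by a reflection group that depends only on $m$ and $n$, and compare that group with the groups $PSL_2(\OK)$.

\subsection{The Coxeter polyhedron}
Write $\HH^3=\{(z,t): z=x+iy\in\CC,\ t>0\}$, and set
\[
a=\cos(\pi/m),\qquad b=\cos(\pi/n),\qquad c=a+ib,\qquad \Lambda=2a\Z+2ib\Z .
\]
Since $|c|^2-1=\cos^2(\pi/m)-\sin^2(\pi/n)$, equation \eqref{Eqn:Euler} gives $|c|<1$ on the sphere, $|c|=1$ on the torus, and $|c|>1$ in higher genus. Let $R\subset\CC$ be the rectangle $0\leq x\leq a$, $0\leq y\leq b$, and define
\[
P=\big\{(z,t)\in\HH^3 \;:\; z\in R,\quad |z|^2+t^2\geq1,\quad |z-c|^2+t^2\geq|c|^2-1\big\}.
\]
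Let $F_1$ be the face on the unit hemisphere, and let $F_2,F_3,F_4,F_5$ be the faces on the planes $x=a$, $y=b$, $x=0$, $y=0$, respectively. The last inequality matters only when $|c|>1$. It then gives a face $F_6$, on the hemisphere with center $c$ and radius $\rho=\sqrt{|c|^2-1}$. Observe that $\rho<\min(a,b)<1$. See Figure~\ref{Fig:P}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.8]
\draw[gray,dashed] (-12:1) arc (-12:102:1);
\draw[gray,dashed] (0.866,0.707) circle (0.5);
\draw[thick] (0,0) rectangle (0.866,0.707);
\draw[thick] (0.866,0.354) -- (0.577,0.707);
\node[below left] at (0,0) {$0$};
\node[above right] at (0.866,0.707) {$c$};
\node at (0.28,0.27) {$1$};
\node[right] at (0.866,0.12) {$2$};
\node[above] at (0.22,0.707) {$3$};
\node[left] at (0,0.35) {$4$};
\node[below] at (0.43,0) {$5$};
\node at (0.72,0.63) {$6$};
\begin{scope}[xshift=1.9cm]
\fill[gray!25] (0,0) -- (0.38,0.523) -- (0,0.8) -- cycle;
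\draw (0,0) -- (1.1,0) -- (0,0.8) -- cycle;
\draw[very thick] (0,0) -- (0.38,0.523);
\node[below left] at (0,0) {$v$};
\node[right] at (1.1,0) {$w$};
\node[above] at (0,0.8) {$s$};
\node[above right] at (0.55,0.4) {$1$};
\node[below] at (0.55,0) {$2$};
\node[left] at (0,0.4) {$3$};
\node at (0.13,0.46) {$4$};
\node at (0.48,0.18) {$5$};
\end{scope}
\end{tikzpicture}
\caption{Left: the numbered faces of $P$ seen from $\infty$, for $(m,n)=(6,4)$. Right: a triangle of $F$ from the proof of Proposition~\ref{Prop:Cover}. Its heavy segment is half an edge of $T$.}
\label{Fig:P}
\end{figure}

\begin{lemma}\label{Lem:P}
The polyhedron $P$ is a pyramid with apex $\infty$ over the quadrilateral $F_1$, except that one base vertex is cut off by a compact triangle $F_6$ when $|c|>1$. This vertex, where $F_1,F_2,F_3$ meet, is finite when $|c|<1$ and ideal when $|c|=1$. The other three base vertices are finite. The dihedral angles are $\pi/m$ along $F_1\cap F_2$, $\pi/n$ along $F_1\cap F_3$, and $\pi/2$ along all other edges.
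\end{lemma}

\begin{proof}
The corners $0,a,ib$ of $R$ lie in the open unit disk, which gives the shape of $P$ when $|c|\leq1$. Suppose $|c|>1$. The two hemispheres meet above the line $ax+by=1$, which separates $c$ from the other corners. The open disks beneath them cover $R$, because $|z|^2+|z-c|^2<|c|^2=1+\rho^2$ at each point of $R$ other than a corner. This gives the shape of $P$ in the remaining case.

A plane at distance $\cos\theta$ from the center of a unit sphere meets it at angle $\theta$. This accounts for the angles $\pi/m$ and $\pi/n$. Any other edge lies on two perpendicular planes, or on a hemisphere and a plane through its center, or on both hemispheres. The hemispheres are orthogonal since $|c|^2=1+\rho^2$.
\end{proof}

Thus $P$ is a Coxeter polyhedron of finite volume. Let $\Gamma=\Gamma(m,n)$ be its reflection group. Interchanging $x$ and $y$ conjugates $\Gamma(m,n)$ to $\Gamma(n,m)$. The next statement corresponds to \cite[Lemma 4.3]{FK}.

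\begin{prop}\label{Prop:Cover}
If $L$ has type $\{m,n\}$, then $M(L)\cong\HH^3/\Gamma_0$ for a torsion-free subgroup $\Gamma_0$ of finite index in $\Gamma(m,n)$.
\end{prop}

\begin{proof}
Join the center of each tile of $T$ to its vertices and to the midpoints of its sides. These arcs cut $F$ into congruent triangles. The corners of a triangle $\tau$ are a vertex $v$ of $T$, a white center $w$, and a shaded center $s$. Half an edge of $T$ divides $\tau$ into a white part and a shaded part, as in Figure~\ref{Fig:P}.

The pieces $N_\pm$ of Theorem~\ref{Thm:Checkerboard} are thereby cut into prisms $\tau\times[0,1]$, each with $(v,0)$ removed and with its top collapsed, deleted, or retained. Label the faces over $ws$, $vw$, $vs$ by $1,2,3$, the shaded and white parts of the bottom by $4,5$, and the top, if retained, by $6$. By Lemma~\ref{Lem:P}, a prism has a label-preserving homeomorphism to $P$, under which $(v,0)$ corresponds to $\infty$. Choose one for a single prism, and carry it to the others by the congruences between the triangles.

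With these identifications, every gluing in $M(L)$ matches two faces with the same label by the identity map of that face of $P$. This is clear within $N_\pm$ and for the doubling. It holds between $N_+$ and $N_-$ because rotating a regular tile permutes its parts by label-preserving congruences. We now count the prisms around each edge.
\begin{itemize}
\item There are $2m$ around a vertical edge over $w$, which is $F_1\cap F_2$. There are $2n$ around one over $s$, which is $F_1\cap F_3$. There are $4$ around one over $v$.
\item An edge inside a tile of $F\times\{0\}$, or in a retained top, has two prisms on each side of that surface, hence $4$ in all.
\item Half an edge of $T$ lies in just one prism of $N_+$ or $N_-$, and these edges are identified in groups of $4$.
\end{itemize}
So an edge of dihedral angle $\pi/k$ is always surrounded by exactly $2k$ prisms.

Let $r_j$ send each prism to its neighbor across face $j$. The count verifies the relations of $\Gamma$, so this defines a transitive right action of $\Gamma$ on the finite set of prisms. Let $\Gamma_0$ be the stabilizer of a prism $\sigma$. Mapping each $\gamma P$ to the prism $\sigma\cdot\gamma$ identifies $\HH^3/\Gamma_0$ with $M(L)$. The group $\Gamma_0$ preserves orientation, because $M(L)$ is orientable and neighboring prisms are mirror images. It contains no nontrivial rotation, because the total angle at every edge is $2\pi$. Hence it is torsion-free.
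\end{proof}

\subsection{Matrices and arithmeticity}
The orientation-preserving subgroup $\Gamma^+<\Gamma$ is generated by the products $r_jr_5$ with $j\neq5$. Since $r_5$ acts on $\CC$ by complex conjugation, these are the M\"obius transformations that send $z$ to
\begin{equation}\label{Eqn:Gens}
\frac1z,\qquad 2a-z,\qquad z+2ib,\qquad -z,\qquad\text{and, if $|c|>1$,}\quad \frac{cz-1}{z-\overline c}.
\end{equation}

\begin{prop}\label{Prop:Arith}
Let $K\subset\CC$ be an imaginary quadratic field. Then $\Gamma(m,n)$ is commensurable with $PSL_2(\OK)$ if and only if $m,n\in\{3,4,6\}$ and $K=\Q(iab)$.
\end{prop}

\begin{proof}
Suppose the groups are commensurable. Then a finite-index subgroup of $\Gamma^+$ has all its traces in $K$. By \eqref{Eqn:Gens}, $\Gamma^+$ contains the translations by $\Lambda$ and their conjugates by $z\mapsto1/z$. So for any $\lambda,\mu\in\Lambda$, there is an integer $k\geq1$ such that
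\[
\operatorname{tr}\left(\begin{bmatrix}1&k\lambda\\0&1\end{bmatrix}\begin{bmatrix}1&0\\k\mu&1\end{bmatrix}\right)=2+k^2\lambda\mu\ \in K .
\]
It follows that $K=\Q(iab)$ and that $a^2,b^2\in K\cap\R=\Q$. Now $2a=e^{i\pi/m}+e^{-i\pi/m}$ is an algebraic integer, so $4a^2\in\{1,2,3\}$. This means $m\in\{3,4,6\}$, and likewise for $n$.

Conversely, suppose $m,n\in\{3,4,6\}$ and $K=\Q(iab)$. Put $A=4a^2\in\Z$. We first check that the determinant-one matrices of the generators \eqref{Eqn:Gens}, and hence of all elements of $\Gamma^+$, have algebraic integer entries. For the first four generators, the evident matrices have algebraic integer entries and determinant $\pm1$, which suffices. The last generator has the matrix
\[
\frac i\rho\begin{bmatrix}c&-1\\1&-\overline c\end{bmatrix},
\]
and occurs for only two types. For $\{6,4\}$ we have $1/\rho=2$ and $c/\rho=2a+2ib$. For $\{6,6\}$ we have $1/\rho=\sqrt2$ and $c/\rho=\sqrt3\,e^{i\pi/4}$. All of these are algebraic integers.

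Let $\Delta$ be the group $\Gamma^+$ written in the coordinate $u=2az$. Its generators send $u$ to
\[
\frac Au,\qquad A-u,\qquad u+4iab,\qquad -u,\qquad\text{and, if $|c|>1$,}\quad\frac{2ac\,u-A}{u-2a\overline c}.
\]
Since $ac=a^2+iab\in K$, we have $\Delta<PGL_2(K)$. The determinant $\Delta\to K^*/(K^*)^2$ has finite image, as $\Delta$ is finitely generated. So its kernel $\Delta_0=\Delta\cap PSL_2(K)$ has finite index in $\Delta$.

The change of coordinate multiplies the off-diagonal entries of a matrix by $(2a)^{\pm1}$. Thus for $g\in\Delta_0$, both $Ag$ and $Ag^{-1}$ have entries in $\OK$. Equivalently,
\[
A\,\OK^2\ \subset\ g\,\OK^2\ \subset\ A^{-1}\OK^2 .
\]
Only finitely many additive groups lie between $A\,\OK^2$ and $A^{-1}\OK^2$. Therefore the stabilizer of $\OK^2$, which is $\Delta_0\cap PSL_2(\OK)$, has finite index in $\Delta_0$. Having finite covolume, it also has finite index in the discrete group $PSL_2(\OK)$.
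\end{proof}

\section{Horoball packings and commensurability}\label{Sec:Horoballs}

It remains to recover $\{m,n\}$ from the commensurability class of a non-arithmetic group $\Gamma(m,n)$.

\subsection{The lattice of tangencies}
Let $H$ be the horoball $\{t\geq1\}$. The metric induced on $\partial H=\CC\times\{1\}$ is the usual metric of $\CC$.

\begin{lemma}\label{Lem:Tangency}
Distinct horoballs in the orbit $\Gamma H$ have disjoint interiors. The set of points at which $H$ touches the others is $\Lambda\times\{1\}$.
\end{lemma}

\begin{proof}
The group $W=\langle r_2,r_3,r_4,r_5\rangle$ preserves $H$. It acts on $\CC$ as the reflection group of the rectangle $R$, and the orbit of $0$ is $\Lambda$. Hence $D=\bigcup_{\gamma\in W}\gamma P$ is the part of $\HH^3$ on or above the graph of a continuous function $h\colon\CC\to[0,1]$. Since the face $F_6$, if present, lies on a hemisphere of radius $\rho<1$, we have $h(z)=1$ only for $z\in\Lambda$. Thus $H\subset D$, and every point of $H$ outside $\Lambda\times\{1\}$ is interior to $D$.

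If $\gamma\in\Gamma$ is not in $W$, then $D$ and $\gamma D$ have no translate of $P$ in common, so $\gamma D$ misses the interior of $D$. It follows that $H\cap\gamma H\subset\Lambda\times\{1\}$. On the other hand, $r_1H$ touches $H$ at $(0,1)$, and applying $W$ gives a tangency at every point of $\Lambda\times\{1\}$.
\end{proof}

\begin{prop}\label{Prop:NonArith}
If $\Gamma=\Gamma(m,n)$ and $\Gamma'=\Gamma(m',n')$ are commensurable and non-arithmetic, then $\{m,n\}=\{m',n'\}$.
\end{prop}

\begin{proof}
The types with $|c|=1$ are $\{4,4\}$ and $\{6,3\}$, which are arithmetic by Proposition~\ref{Prop:Arith}. So by Lemma~\ref{Lem:P}, the parabolic fixed points of each of $\Gamma,\Gamma'$ form a single orbit, that of $\infty$. Choose an isometry $g$ such that $\Gamma$ and $\Gamma''=g\Gamma'g^{-1}$ share a finite-index subgroup. Then $g(\infty)$ is a parabolic fixed point of $\Gamma$. After composing $g$ with an element of $\Gamma$, we may assume that $g(\infty)=\infty$.

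The group $G=\Comm(\Gamma)$ contains $\Gamma$ and $\Gamma''$. It preserves their common set of parabolic fixed points, on which each of them is transitive. Therefore
\[
G=\Gamma\, G_\infty=\Gamma''\,G_\infty ,
\]
where $G_\infty$ is the stabilizer of $\infty$. An element of $G_\infty$ acts on $\CC$ as a similarity. Its ratio must be $1$, since otherwise its powers would conjugate a translation in $\Gamma$ to arbitrarily short translations, contradicting Theorem~\ref{Thm:Margulis}. So $G_\infty$ preserves every horoball centered at $\infty$, and we get equalities of orbits
\[
G H=\Gamma H,\qquad G(gH)=\Gamma''(gH)=g(\Gamma'H).
\]

By Lemma~\ref{Lem:Tangency}, each of these orbits consists of horoballs with disjoint interiors, and contains a tangent pair. Both $H$ and $gH$ are centered at $\infty$. If one were strictly larger, a tangent pair in the orbit of the smaller would give an overlapping pair in the orbit of the larger. Hence $gH=H$, and so $g(\Gamma'H)=\Gamma H$.

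It follows that $g$ restricts to an isometry of $\partial H$ taking the tangency points for $\Gamma'$ onto those for $\Gamma$. By Lemma~\ref{Lem:Tangency}, the rectangular lattices $\Lambda'$ and $\Lambda$ of the two groups are congruent. Congruent rectangular lattices have the same sides: the shorter side is the least distance between lattice points, and the product of the sides is the covolume. Thus
\[
\{2\cos(\pi/m),\,2\cos(\pi/n)\}=\{2\cos(\pi/m'),\,2\cos(\pi/n')\}. \qedhere
\]
\end{proof}

\subsection{Proofs of the two classifications}

\begin{proof}[Proof of Theorem~\ref{Thm:Arith}]
By Propositions~\ref{Prop:Cover} and~\ref{Prop:Arith}, $M(L)$ is arithmetic if and only if $m,n\in\{3,4,6\}$. This gives the six listed types, and \eqref{Eqn:Euler} identifies their surfaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Comm}]
By Proposition~\ref{Prop:Cover}, it is enough to classify the groups $\Gamma(m,n)$. An arithmetic group is never commensurable with a non-arithmetic one, and Proposition~\ref{Prop:NonArith} separates the non-arithmetic types. By Proposition~\ref{Prop:Arith}, two arithmetic types are commensurable if and only if they have the same field $\Q(iab)$. These fields are as follows.
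\[
\begin{array}{c|cccccc}
\{m,n\}&\{3,3\}&\{4,4\}&\{6,6\}&\{4,3\}&\{6,3\}&\{6,4\}\\ \hline
\rule{0pt}{2.6ex}\Q(iab)&\Q(i)&\Q(i)&\Q(i)&\Q(\sqrt{-2})&\Q(\sqrt{-3})&\Q(\sqrt{-6})
\end{array}
\]
Only the first three coincide.
\end{proof}

\begin{remark}
We did not need the canonical decomposition found in \cite[Theorem 1.3]{FK}, but it too can be read from $P$, by a version of the reflection argument used there. Assume $|c|>1$, and let $p$ be interior to $P$. The center of any horoball $H'\neq H$ in $\Gamma H$ is strictly separated from $p$ by the plane of some face of $P$. Reflecting $H'$ in that plane decreases its signed distance to $p$. Hence $H$ is the unique horoball nearest to $p$, and the Voronoi cell of $H$ is the region $D$ from the proof of Lemma~\ref{Lem:Tangency}.

Consequently, the horoballs nearest to a finite vertex $q$ of $P$ are centered at the orbit of $\infty$ under the stabilizer of $q$. Up to $\Gamma$, the canonical $3$--cells are the convex hulls of those orbits that do not lie on a circle. This leaves the stabilizers $\langle r_1,r_2\rangle\times\langle r_6\rangle$ and $\langle r_1,r_3\rangle\times\langle r_6\rangle$. The orbit of $\infty$ under $\langle r_1,r_2\rangle$ spans a regular ideal $m$--gon in the plane $y=0$, which is a lift of a white tile. Together with its image under $r_6$, it spans a regular ideal prism, called an \emph{$m$--drum} in \cite{FK}. The second stabilizer gives an $n$--drum on a shaded tile in the same way.
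\end{remark}

\end{document}
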